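\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\toprob}{\overset{p}{\to}}
\newcommand{\todist}{\rightsquigarrow}

\title{Estimation and inference in clustered GMM models with proportionally many weak moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies efficiently weighted GMM when the number of moments, $k$, may be proportional to the number of clusters, $n$. Existing theory for general moments requires either $k^3/n\to0$ or symmetry. The paper first shows that with skewed moments the continuous updating estimator can be inconsistent and the Anderson--Rubin test can have asymptotic size one. Next, it applies a cluster jackknife to both the quadratic form and the weighting matrix, which centres the objective function exactly. The new objective and its gradient are asymptotically normal under any strength of identification, and their variances have unbiased and consistent estimators. The minimiser is consistent and asymptotically normal. It attains the Newey--Windmeijer variance when $k\le n^{1-c}$, and the variance of maximum likelihood in a Gaussian benchmark with $k$ proportional to $n$.
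\end{abstract}

\section{Introduction}
Efficient generalised method of moments (GMM) weights the moment conditions with the inverse of their estimated covariance matrix. In dynamic panels, covariance structure models and models with many instruments, the number of moments $k$ can be a sizeable fraction of the number of independent clusters $n$. The weighting matrix is then noisy, and it is correlated with the moments that it weights. The leading theory for many weak moments, due to Newey and Windmeijer (2009), covers the continuous updating estimator (CUE) and its companion tests only if $k^3/n\to0$. Boot and Ligtenberg (2023) obtain a test that allows $k$ to be proportional to $n$, provided that the moments are symmetrically distributed. To my knowledge, no estimator or test that takes the efficient weights from the full sample has been justified for general skewed moments in that regime. This paper provides both, for moments with light tails.

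The existing restrictions cannot simply be dropped. In a strongly identified example, the CUE has a bias of order $k/n$, and the Anderson--Rubin (AR) test of Stock and Wright (2000) rejects a true hypothesis with probability tending to one once $k/n^{2/3}\to\infty$.

The remedy builds on the cluster jackknife of Ligtenberg (2023). For linear instrumental variable (IV) models, that paper centres the AR and score statistics by deleting all products of observations from the same cluster. It estimates their variances with regressions that leave two clusters out. Its weighting matrix depends only on strictly exogenous instruments, so it can be treated as fixed. The efficient matrix cannot. I therefore delete the own-cluster products and, in each remaining product, also leave the two clusters involved out of the weighting matrix. The resulting objective has a closed form, and its expectation is minimised exactly at the true parameter.

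The objective yields an AR test, a score test and an estimator. They allow for nonlinear models, arbitrary dependence within clusters and $k$ proportional to $n$. The difficulty is that the weighting matrix is inconsistent in this regime and that every cluster enters almost every term. Central limit theorems for quadratic forms therefore do not apply. I instead show that a jackknife variance estimator changes little when $n^{3/5}$ clusters are replaced, deduce that it concentrates, and obtain normality from this.

Three strands of literature are closely related. The first studies GMM with many moments. Han and Phillips (2006) work with nonrandom weights. Newey and Windmeijer (2009) also consider a jackknife GMM estimator, which deletes own products but keeps the full-sample weighting matrix and their restriction on $k$. Donald and Newey (2000) give the CUE itself a jackknife interpretation, and Newey and Smith (2004) show that it retains a bias that is driven by third moments. Altonji and Segal (1996) document the bias from estimated weights and propose sample splitting. K\'ezdi, Hahn and Solon (2002) use leave-one-out weights in minimum distance estimation with a fixed number of moments. Sample splitting makes the distribution theory much easier, but its cost does not vanish when $k$ is proportional to $n$.

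The second strand develops jackknife methods for linear models. Crudu, Mellace and S\'andor (2021), Mikusheva and Sun (2022) and Matsushita and Otsu (2024) treat independent data. Mikusheva, S{\o}lvsten and Jing (2025), Koles\'ar, Min, Wang and Zhang (2026), Huo, Wu and Guo (2026) and Wu, Shi and Guo (2026) treat clustered data. In this work the matrix of the quadratic form is built from instruments or controls, rather than from the moments under test.

The third strand concerns high-dimensional means, since the GMM AR statistic is a version of Hotelling's $T^2$. Its limit for proportional $k$ is known for Gaussian data (Bai and Saranadasa, 1996) and for independent coordinates (Pan and Zhou, 2011). Park and Ayyala (2013) leave two observations out of a diagonal weighting matrix. Here the full matrix is used and the coordinates may depend on each other in any way. The passage from a concentrated variance estimator to normality follows Stein (1972) and Chatterjee (2008).

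Section \ref{sec:model} gives the model and the negative result. Sections \ref{sec:AR} and \ref{sec:score} introduce the AR and score statistics, and Section \ref{sec:var} estimates their variances. Section \ref{sec:est} treats point estimation and Section \ref{sec:conc} concludes. The appendix contains the proofs.

The notation is as follows. $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm, $\iota$ a vector of ones and $\succeq$ the positive semidefinite order. $\partial_v$ is the derivative with respect to $\beta$ in the direction $v$. The arrows $\todist$ and $\toprob$ denote convergence in distribution and in probability. The positive constants $c$ and $C$ do not depend on $n$ and may change between appearances.

\section{Model}\label{sec:model}
Let $w_i$ collect the data of cluster $i=1,\dots,n$, and let $g_i(\beta)=g(w_i,\beta)\in\R^k$. The parameter space $\B$ is a fixed closed ball in $\R^p$ with the true value $\beta_0$ in its interior. Write
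\[
\bar g(\beta)=\E g_i(\beta),\qquad \Sigma(\beta)=\E g_i(\beta)g_i(\beta)',\qquad J=\partial\bar g(\beta_0)/\partial\beta',\qquad \kappa=k/n .
\]
The distribution of the data may change with $n$.

\begin{assumption}\label{A1}
(i) The $w_i$ are independent and identically distributed, and $\bar g(\beta_0)=0$. (ii) $k\to\infty$ and $k\le Cn$. (iii) $g_i$ is three times continuously differentiable on $\B$. For every $q$ there is a $C_q$ such that $\E|z'x_i|^q\le C_q$ for all unit vectors $z$ and all $\beta$, whenever $x_i$ is $g_i(\beta)$ or one of its partial derivatives of order at most three. (iv) $\Sigma(\beta)\succeq cI$ for all $\beta$.
\end{assumption}

Part (i) restricts only the unconditional mean of a cluster's moments, so instruments may be predetermined. Part (ii) allows proportional growth but does not require it. Part (iii) is the substantive condition. It permits skewness and any dependence between coordinates. By H\"older's inequality it covers a bounded number of products of a sub-Gaussian instrument vector and a residual with bounded moments of all orders. It excludes sparse moments, such as dummies for small groups. Part (iv) rules out redundant moments.

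Let $G=G(\beta)$ be the $n\times k$ matrix with rows $g_i(\beta)'$. The CUE of Hansen, Heaton and Yaron (1996) minimises
\[
Q_{CU}(\beta)=\iota'G(G'G)^{-1}G'\iota ,
\]
and the AR test compares $Q_{CU}(\beta_0)$ with a critical value. Both the $\chi^2_k$ critical value and that of Boot and Ligtenberg (2023) are of the form $k+O(\sqrt k)$. The following example satisfies Assumption \ref{A1}.

\begin{theorem}\label{T1}
Let $\xi_i=\pm1$ with equal probabilities, let $z_i\sim N(0,I_{k-1})$ be independent of $\xi_i$, and put $g_i(\beta)=(\xi_i-\beta,\,(1+\xi_i)z_i'/\sqrt2)'$ with $\B=[-1/2,1/2]$ and $\beta_0=0$. If $k\to\infty$ and $k\le n/4$, then
\[
\hat\beta_{CU}=-\frac{k}{n-k}+O_p(n^{-1/2}),\qquad Q_{CU}(\beta_0)=k+\frac{k^2}{n-k}+O_p(\sqrt k).
\]
\end{theorem}
\begin{proof} See Appendix \ref{app:T1}. \end{proof}

The CUE thus loses $\sqrt n$-consistency when $k/\sqrt n\to\infty$, and consistency when $k$ is proportional to $n$. The AR test has asymptotic size one when $k/n^{2/3}\to\infty$. Deleting the own-cluster products does not help. They always sum to $k$, so the excess $k^2/(n-k)$ comes from products of different clusters, which are linked through $G'G$.

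\section{Cluster jackknife AR}\label{sec:AR}
For a set $A$ of clusters and a number $\lambda>0$, define
\[
\Omega_A(\beta)=\Big(\lambda I+\sum_{l\notin A}g_l(\beta)g_l(\beta)'\Big)^{-1}.
\]
I write $\Omega$, $\Omega_i$ and $\Omega_{ij}$ when $A$ is empty, $\{i\}$ and $\{i,j\}$. The term $\lambda I$ guarantees that the inverse exists, and $\lambda=1$ gives essentially the efficient weights. The jackknife objective is
\begin{equation}\label{eq:Q}
Q(\beta)=\sum_{i\ne j}g_i'\Omega_{ij}g_j=\sum_{i\ne j}\frac{K_{ij}}{(1-K_{ii})(1-K_{jj})-K_{ij}^2},\qquad K=G\Omega G'.
\end{equation}
The second form needs only one matrix inverse. It follows from Woodbury's identity $(I-K_{AA})^{-1}=I+G_A\Omega_AG_A'$, where $G_A$ and $K_{AA}$ are the submatrices indexed by $A$.

\begin{assumption}\label{A2}
$n^{-C}\le\lambda\le Cn$, and $\E\max_{|A|\le n^{3/5}}\|n\Omega_A(\beta)\|^q\le C_q$ for every $q$ and $\beta$.
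\end{assumption}

This says that the sample covariance matrix stays invertible when some clusters are dropped. Given Assumption \ref{A1} and the stated range of $\lambda$, it holds in each of three cases, as Appendix \ref{app:prelim} verifies:
\begin{itemize}
\item[(a)] $k\le c_0n$, for a $c_0>0$ that depends only on the constants in Assumption \ref{A1};
\item[(b)] the moments are Gaussian with covariance matrix at least $cI$, and $\limsup k/n<1$;
\item[(c)] $\lambda\ge cn$, in which case $k$ may exceed $n$.
\end{itemize}

The vectors $g_i$ and $g_j$ and the matrix $\Omega_{ij}$ are independent. With $\bar\Omega=\E\Omega_{12}$, it follows that
\begin{equation}\label{eq:mean}
\E Q(\beta)=n(n-1)\,\bar g(\beta)'\bar\Omega(\beta)\bar g(\beta)\ \ge\ cn\|\bar g(\beta)\|^2 .
\end{equation}
The inequality uses $\bar\Omega\succeq(\lambda I+n\Sigma)^{-1}\succeq(c/n)I$, which is Jensen's inequality for the matrix inverse. In particular $\E Q(\beta_0)=0$.

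\begin{theorem}\label{T2}
Under Assumptions \ref{A1} and \ref{A2}, $V^{AR}=\var Q(\beta_0)\ge ck$ and
\[
Q(\beta_0)/\sqrt{V^{AR}}\todist N(0,1).
\]
\end{theorem}
\begin{proof} See Appendix \ref{app:CLT}. \end{proof}

\section{Cluster jackknife score}\label{sec:score}
The AR test spreads its power over $k$ directions. Kleibergen (2005) concentrates it on $p$ directions by using the gradient of the continuous updating objective. The analogue here is $\nabla Q$, which has mean zero at $\beta_0$ by \eqref{eq:mean}. Define the $k\times p$ matrix $u_i$ by
\[
u_iv=\partial_vg_i-Jv-\E(\partial_vg_i\,g_i')\Sigma^{-1}g_i ,
\]
evaluated at $\beta_0$. This is the part of the Jacobian that the moments do not explain.

\begin{assumption}\label{A3}
$nJ'J+\E u_i'u_i\succeq ckI_p$.
\end{assumption}

The assumption only prevents a degenerate score. It allows $J=0$ and different strengths of identification in different directions.

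\begin{theorem}\label{T3}
Under Assumptions \ref{A1}--\ref{A3}, $V^S=\var\nabla Q(\beta_0)\succeq c(kI+nJ'J)$ and
\[
(V^S)^{-1/2}\nabla Q(\beta_0)\todist N(0,I_p).
\]
If the multiple correlation between $Q(\beta_0)$ and $\nabla Q(\beta_0)$ is bounded away from one, the two statistics are jointly asymptotically normal.
\end{theorem}
\begin{proof} See Appendix \ref{app:CLT}. \end{proof}

\section{Variance estimation}\label{sec:var}
Both statistics are sums over clusters. Indeed $Q=\sum_iR_i$ and $\nabla Q=\sum_iS_i$, where
\[
R_i=g_i'\sum_{j\ne i}\Omega_{ij}g_j,\qquad v'S_i=g_i'\sum_{j\ne i}\big\{2\Omega_{ij}\partial_vg_j+(\partial_v\Omega_{ij})g_j\big\}.
\]
In each summand $g_i$ multiplies a function of the other clusters. At $\beta_0$, therefore, $R_i$ and $S_i$ have mean zero given the other clusters.

Let $Q^{(i)}$ be the objective computed without cluster $i$, with the same $\lambda$, and let $\Delta_i=Q-Q^{(i)}$. No new inverse is needed, because deleting $i$ changes $K_{jl}$ to $K_{jl}+K_{ji}K_{il}/(1-K_{ii})$. Since $R_i$ is uncorrelated with $Q^{(i)}$, we have $\E Q^2=\sum_i\E R_i\Delta_i$ at $\beta_0$. This suggests
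\[
\hat V^{AR}(\beta)=\sum_iR_i\Delta_i,\qquad \hat V^S(\beta)=\frac12\sum_i\big(S_i\nabla\Delta_i'+\nabla\Delta_iS_i'\big).
\]
The differences $\Delta_i$ include the effect of a cluster on the weights of all other clusters.

\begin{theorem}\label{T4}
Under Assumptions \ref{A1} and \ref{A2}, $\hat V^{AR}(\beta_0)$ and $\hat V^S(\beta_0)$ are unbiased, and the following hold.
\begin{itemize}
\item[(i)] $\hat V^{AR}(\beta_0)/V^{AR}\toprob1$. The test that rejects $\beta$ when $Q(\beta)>z\max\{\hat V^{AR}(\beta),0\}^{1/2}$ has asymptotic size $P\{N(0,1)>z\}$. It rejects any sequence $\beta_n\in\B$ with $n\|\bar g(\beta_n)\|^2\ge n^c\sqrt k$ with probability tending to one.
\item[(ii)] If Assumption \ref{A3} also holds, then $(V^S)^{-1/2}\hat V^S(\beta_0)(V^S)^{-1/2}\toprob I_p$, and $\nabla Q'(\hat V^S)^{-1}\nabla Q\todist\chi^2_p$ at $\beta_0$.
\end{itemize}
\end{theorem}
\begin{proof} See Appendix \ref{app:CLT}. \end{proof}

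The exponent $c>0$ in part (i) is arbitrary. Mikusheva and Sun (2022) show that in the Gaussian IV model no test is consistent at signal strength $O(\sqrt k)$. The power condition is thus sharp up to the factor $n^c$.

\section{Point estimation}\label{sec:est}
Let $\hat\beta$ minimise $Q$ over $\B$. Estimation requires identification, which I measure by a sequence $\mu=\mu_n$.

\begin{assumption}\label{A4}
For all $\beta\in\B$, $n\|\bar g(\beta)\|^2\ge c\mu^2\|\beta-\beta_0\|^2$, and the partial derivatives of $\bar g$ of order at most three have norm at most $C\mu/\sqrt n$. Moreover, $\mu^2\ge n^c\sqrt k$.
\end{assumption}

Strong identification corresponds to $\mu^2=n$. The assumption also admits $\mu^2/k\to0$. Define
\[
H=\E\nabla^2Q(\beta_0)=2n(n-1)J'\bar\Omega J,\qquad \Psi=H^{-1}V^SH^{-1},
\]
and let $\hat\Psi$ be the same sandwich formed from $\nabla^2Q(\hat\beta)$ and $\hat V^S(\hat\beta)$.

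\begin{theorem}\label{T5}
Under Assumptions \ref{A1}--\ref{A4}, $\hat\beta\toprob\beta_0$,
\[
\Psi^{-1/2}(\hat\beta-\beta_0)\todist N(0,I_p),\qquad \Psi^{-1/2}\hat\Psi\Psi^{-1/2}\toprob I_p ,
\]
and $\|\Psi\|=O\{n^\varepsilon(k+\mu^2)/\mu^4\}$ for every $\varepsilon>0$. If the linear combinations in Assumption \ref{A1}(iii) are uniformly sub-Gaussian, one may take $\varepsilon=0$.
\end{theorem}
\begin{proof} See Appendix \ref{app:T5}. \end{proof}

In the example of Theorem \ref{T1} with $k\le c_0n$, the estimator is therefore $\sqrt n$-consistent and its Wald intervals are valid. The last result compares $\Psi$ with two benchmarks. Write $\Psi\sim\Psi_0$ if $\Psi_0^{-1/2}\Psi\Psi_0^{-1/2}\to I_p$. Let $\mathcal I=nJ'\Sigma^{-1}J$ and $\Lambda=\E u_i'\Sigma^{-1}u_i$, with $\Sigma=\Sigma(\beta_0)$.

\begin{theorem}\label{T6}
(i) Under Assumptions \ref{A1}--\ref{A4}, if $k\le n^{1-c}$ and $\lambda=o(n)$, then $\Psi\sim\mathcal I^{-1}(\mathcal I+\Lambda)\mathcal I^{-1}$.

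(ii) Let $g_i(\beta)=w_i-\Pi\beta$ with $w_i\sim N(\Pi\beta_0,\Sigma)$, where the eigenvalues of $\Sigma$ and $\Pi'\Pi$ lie in $[c,C]$. If $\lambda=1$ and $k/n\to\kappa_0\in(0,1)$, then $\Psi\sim\mathcal I^{-1}/(1-\kappa_0)$.
\end{theorem}
\begin{proof} See Appendix \ref{app:T6}. \end{proof}

The matrix in part (i) is the variance that Newey and Windmeijer (2009) derive for the CUE under $k^3/n\to0$. In part (ii), the maximum likelihood estimator with unknown $\Sigma$ has variance $\mathcal I^{-1}(n-2)/(n-k+p-2)$ (Rao, 1967). Robustness to skewness thus costs nothing to first order in the Gaussian model. By the same formula, estimating the weights on one half of the sample and averaging over the two halves inflates $\mathcal I^{-1}$ by $1/(1-2\kappa_0)$, and requires $\kappa_0<1/2$.

\section{Conclusion}\label{sec:conc}
Leaving clusters out of the weighting matrix, as well as out of the quadratic form, extends efficiently weighted GMM from $k^3/n\to0$ to $k$ proportional to $n$, without symmetry. The same objective gives identification-robust tests and an asymptotically normal estimator.

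The results have limits. They require bounded moments of all orders. With a small $\lambda$ and general moments, the admissible ratio $k/n$ depends on the constants in Assumption \ref{A1}. I do not claim that the estimator is efficient for non-Gaussian moments in the proportional regime, and I report no simulations.

\appendix
\numberwithin{equation}{section}
\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}\label{app:T1}
Let $n_+$ and $n_-$ count the clusters with $\xi_i=1$ and $\xi_i=-1$. With probability tending to one, $n_+>k$. The last $k-1$ columns of $G$ are Gaussian on the first group and zero on the second. Let $n_*$ be the residual sum of squares when the $n_+$ ones of the first group are regressed on these columns. Partialling the columns out gives
\[
Q_{CU}(\beta)=n_+-n_*+\frac{\{n_*(1-\beta)-n_-(1+\beta)\}^2}{n_*(1-\beta)^2+n_-(1+\beta)^2}.
\]
Given $n_+$, the ratio $(n_+-n_*)/n_+$ has a beta distribution with parameters $(k-1)/2$ and $(n_+-k+1)/2$. Thus $n_+-n_*$ has mean $k-1$ and variance at most $2k$. It follows that $n_*-n_-=-k+O_p(\sqrt n)$ and $n_*+n_-=n-k+O_p(\sqrt k)$. The minimiser is $(n_*-n_-)/(n_*+n_-)$, which lies in $\B$ with probability tending to one. Both claims follow by substitution. \qed

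\subsection{Preliminary results}\label{app:prelim}

\subsubsection{Sufficient conditions for Assumption \ref{A2}}
Case (c) is immediate. For (a), Theorem 1.1 of Oliveira (2016) states the following. If $\{\E(z'x)^4\}^{1/2}\le h\E(z'x)^2$ for all $z$, then with probability at least $1-\delta$ the sample second moment matrix of $N$ independent copies of $x$ is at least
\[
\big[1-9h\{(k+2\log(2/\delta))/N\}^{1/2}\big]\E xx'.
\]
Take $\delta=e^{-c_0n}$ with $c_0$ small. For (b), the uncentred sum of squares dominates the centred one. Moreover, a standard Gaussian $N\times k$ matrix has least singular value below $\sqrt N-\sqrt k-t$ with probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13).

In both cases $\|n\Omega_A\|\le C$ fails with probability at most $e^{-cn}$ for each $A$. There are $e^{o(n)}$ sets $A$, and $\|n\Omega_A\|\le n/\lambda\le n^{C+1}$ always. This proves the assumption.

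\subsubsection{Conventions and basic bounds}
Assumptions \ref{A1} and \ref{A2} are in force from here on. For a random scalar, vector or matrix $Z$ and a number $b$, write $Z\prec b$ or $Z=O_\prec(b)$ if
\[
(\E\|Z\|^q)^{1/q}\le C_{q,\varepsilon}n^\varepsilon b\qquad\text{for all }q\ge1,\ \varepsilon>0,
\]
uniformly in $\beta$ and in all cluster indices. This is a moment version of the notation of Erd\H{o}s, Knowles and Yau (2013). Such bounds add and multiply by the inequalities of Minkowski and H\"older. They extend to maxima over polynomially many indices, and they imply that $P(\|Z\|>n^\varepsilon b)$ decays faster than any power of $n$.

Fix either one unit direction in $\R^p$ or the $p$ coordinate directions. Let $\partial^\alpha$ denote any product of $\alpha$ derivatives in these directions. Write $Z\prec_rb$ if $\partial^\alpha Z\prec b$ for all $\alpha\le r$. These bounds also multiply, by Leibniz's rule. If $Z\ge1$ and $Z\prec_r1$, then $1/Z\prec_r1$. Put
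\[
\eta=\sqrt k/n,\qquad \nu_r=\sqrt\kappa+\max_{\alpha\le r}\|\partial^\alpha\bar g(\beta)\|\le C .
\]
Note that $n\eta^2=\kappa\le C$, and that $n\eta^3$ and $n^2\eta^5$ are $O(\kappa n^{-1/2})$.

The symbols $x_i$ and $y_i$ stand for $g_i$ or one of its derivatives, evaluated at $\beta$ or held fixed at $\beta_0$. $X$ is the matrix with rows $x_i'$. No derivative of $g_i$ of total order above three is used.

\begin{lemma}\label{L1}
Let $A$ have bounded size.
\begin{itemize}
\item[(i)] $n^{-1}\sum_i(x_i-\E x_i)$ and $n^{-1}\sum_i(x_iy_i'-\E x_iy_i')$ are $O_{\prec_r}(\sqrt\kappa)$. Also $X\prec_r\sqrt n$ and $\Omega_A\prec_r1/n$.
\item[(ii)] $x_i'\Omega_Ay_i\prec_r\kappa$, and $x_i'\Omega_Ay_j\prec_r\eta$ for $i\ne j$.
\item[(iii)] With $c_j^A=g_j'\Omega_{A\cup\{j\}}y_j$,
\[
U_A(y):=\sum_{j\notin A}\Omega_{A\cup\{j\}}y_j=\Omega_A\sum_{j\notin A}(y_j+c_j^Ag_j)=\Omega_A\sum_{j\notin A}y_j+O_{\prec_r}(\kappa).
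\]
\item[(iv)] $x_i'U_i(y)\prec_r1$, $R_i\prec_r\nu_r$, and $v'S_i\prec_r\nu_{r+1}$ for each chosen direction $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Assumption \ref{A1}(iii) gives $x_i\prec_r\sqrt k$. It also gives
\begin{equation}\label{eq:ind}
\E|x_i'Z|^q\le C_q\E\|Z\|^q\qquad\text{if $Z$ is independent of $w_i$.}
\end{equation}

(i) For independent centred symmetric matrices $Y_i$ of dimension at most $2k$, the $L^q$ norm of $\|\sum_iY_i\|$ is at most
\[
C_q\log(2k)\Big\{\Big\|\sum_i\E Y_i^2\Big\|^{1/2}+\big(\E\max_i\|Y_i\|^q\big)^{1/q}\Big\}.
\]
This is Theorem A.1 of Chen, Gittens and Tropp (2012), after symmetrisation. Apply it to the symmetric dilations of the summands, using $\|\E(\|y_i\|^2x_ix_i')\|\le Ck$. This gives the first two bounds, and hence the bound on $X$. The bound on $\Omega_A$ follows from Assumption \ref{A2} and $\partial\Omega_A=-\Omega_A\{\partial(\Omega_A^{-1})\}\Omega_A$.

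(ii) The first bound is the Cauchy--Schwarz inequality. If $i\in A$, the second follows from \eqref{eq:ind} and $\Omega_Ay_j\prec_r\eta$. If $i\notin A$, put $B=A\cup\{i\}$ and substitute $\Omega_A=\Omega_B-\Omega_Bg_ig_i'\Omega_B/(1+g_i'\Omega_Bg_i)$.

(iii) Use $\Omega_{A\cup\{j\}}=\Omega_A+\Omega_Ag_jg_j'\Omega_{A\cup\{j\}}$. The vector $\sum_jc_j^Ag_j$ is $G'$ times a vector that is $O_{\prec_r}(\kappa\sqrt n)$.

(iv) Here $U_i=U_{\{i\}}$ is independent of $w_i$. Combine (i), (iii) and \eqref{eq:ind} with
\begin{equation}\label{eq:RS}
R_i=g_i'U_i(g),\qquad v'S_i=g_i'\{U_i(\partial_vg)+\partial_vU_i(g)\}.\qedhere
\end{equation}
\end{proof}

\subsubsection{Expansions in full-sample quantities}
Let $M=I-K$ and $d_i=1/M_{ii}=1+g_i'\Omega_ig_i$, and let $e=Md$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
\Omega_i=\Omega+d_i\Omega g_ig_i'\Omega,\qquad \Omega_ig_i=d_i\Omega g_i,\qquad e=d-GU_\emptyset(g).
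\end{equation}

\begin{lemma}\label{L2}
Define $\tilde\Delta_i=d_i\{1-e_i^2+\sum_{j\ne i}K_{ij}^2d_j^2(2e_j-1)\}$. Then the $n$-vector $\Delta-\tilde\Delta$ is $O_\prec(1)$, and
\begin{equation}\label{eq:Delta}
\Delta_i=2R_i-R_i^2/d_i+O_{\prec_r}(\kappa)\prec_r\nu_r .
\end{equation}
\end{lemma}

\begin{proof}
All remainders in this proof are in the sense of $\prec_r$. By \eqref{eq:Q}, the terms $h_{jl}=g_j'\Omega_{jl}g_l$ satisfy
\begin{equation}\label{eq:h}
h_{jl}=d_jd_lK_{jl}+d_jd_lK_{jl}^2h_{jl}=d_jd_lK_{jl}+d_j^2d_l^2K_{jl}^3+O(\eta^5).
\end{equation}
Since $e_i=1-\sum_{j\ne i}K_{ij}d_j$, summing \eqref{eq:h} over one index gives
\begin{equation}\label{eq:e}
e_i=1-R_i/d_i+O(n\eta^3)=O(1).
\end{equation}
Summing over both indices gives $Q=Q_0+Q_1+O(n^2\eta^5)$, where
\[
Q_0=\iota'd-d'Md,\qquad Q_1=\sum_{j\ne l}d_j^2d_l^2K_{jl}^3 .
\]
The same expansion holds without cluster $i$. By \eqref{eq:SM}, deleting $i$ adds $d_iK_{ji}K_{il}$ to $K_{jl}$. It therefore changes $d_j$ to $d_j^{(i)}=d_j+\delta_j$, where
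\[
\delta_j=d_id_jd_j^{(i)}K_{ij}^2=d_id_j^2K_{ij}^2+O(\eta^4).
\]

Set $\delta_i=0$ and $\tilde M=M-d_iM_{\cdot i}M_{i\cdot}$. The matrix $\tilde M$ is $O(1)$, and its $i$th row and column vanish. Hence
\[
Q_0^{(i)}=\iota'(d+\delta)-d_i-(d+\delta)'\tilde M(d+\delta).
\]
Now $d'\tilde Md=d'Md-d_ie_i^2$, $\delta'\tilde Md=\delta'e+O(n\eta^3)$ and $\delta'\tilde M\delta=O(n\eta^4)$. Therefore
\[
Q_0-Q_0^{(i)}=d_i-d_ie_i^2-\iota'\delta+2\delta'e+O(n\eta^3)=\tilde\Delta_i+O(n\eta^3).
\]

In $Q_1$, the terms with an index equal to $i$ sum to $O(n\eta^3)$. Expanding the other terms gives
\[
Q_1-Q_1^{(i)}=-3d_ib_i+O(n\eta^3+n^2\eta^5),\qquad b_i=(K_0FK_0)_{ii}.
\]
Here $K_0$ is $K$ with its diagonal removed, and $F_{jl}=d_j^2d_l^2K_{jl}^21\{j\ne l\}$. Altogether,
\[
\Delta_i=\tilde\Delta_i-3d_ib_i+O(\kappa n^{-1/2}).
\]
The first claim follows because $\|b\|\le\|K_0\|^2\|F\|_F\prec\kappa$. For the second, use \eqref{eq:e}, $\sum_{j\ne i}K_{ij}^2=O(\kappa)$ and the termwise bound $b_i=O(n^2\eta^4)=O(\kappa)$.
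\end{proof}

\begin{lemma}\label{L3}
Let $U=U_\emptyset(y)$. Then $x_i'U\prec1$ and $x_i'U_i(y)=\tilde L_i(x,y)+O_\prec(n^{-1/2})$, where
\[
\tilde L_i(x,y)=x_i'U+d_i(x_i'\Omega g_i)\{g_i'U-(1+d_i)g_i'\Omega y_i\}-x_i'\Omega y_i .
\]
\end{lemma}

\begin{proof}
Write $c_j=c_j^\emptyset=d_jg_j'\Omega y_j$. Then $c_j^{\{i\}}-c_j=(g_j'\Omega_jg_i)(g_i'\Omega_{ij}y_j)\prec\eta^2$, and $x_i'\Omega_ig_j\prec\eta$. Lemma \ref{L1}(iii) gives
\[
x_i'U_i(y)=x_i'\Omega_i(\Omega^{-1}U-y_i-c_ig_i)+O_\prec(n\eta^3).
\]
By \eqref{eq:SM}, the leading term is $\tilde L_i(x,y)$. For $x=g$ it equals $d_ig_i'U+O_\prec(1)$, so $g_i'U\prec1$ by Lemma \ref{L1}(iv). The bound for general $x$ then follows from the same formula.
\end{proof}

\subsection{Proofs of Theorems \ref{T2}--\ref{T4}}\label{app:CLT}
Quantities are evaluated at $\beta_0$ unless stated otherwise. Take any nonrandom sequence of unit vectors in $\R^{1+p}$, written as $(a_0,a_1v')'$ with $\|v\|=1$. A dot denotes $\partial_v$. Define
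\[
T=a_0Q+a_1\dot Q,\qquad \psi_i=a_0R_i+a_1v'S_i,\qquad D_i=a_0\Delta_i+a_1\dot\Delta_i ,
\]
\[
\Gamma=\sum_i\psi_iD_i,\qquad \tau^2=k+a_1^2n\|Jv\|^2 .
\]
Then $T=\sum_i\psi_i$. The term $\psi_i$ has mean zero given the other clusters, and $T-D_i$ is a function of those clusters. Hence $\E\Gamma=\E T^2$, which proves that both variance estimators are unbiased.

At $\beta_0$ and in the direction $v$ we have $\nu_0=\sqrt\kappa$ and $\nu_1=\sqrt\kappa+\|Jv\|$. Lemmas \ref{L1} and \ref{L2} thus give
\begin{equation}\label{eq:size}
\psi_i\prec\tau/\sqrt n,\qquad D_i\prec\tau/\sqrt n .
\end{equation}
The main step is to show that
\begin{equation}\label{eq:conc}
\E|\Gamma-\E\Gamma|=o(\tau^2).
\end{equation}
By passing to subsequences, it suffices to treat $k\le n^{1-c}$ and $k\ge n^{19/20}$ separately.

\subsubsection{Concentration when $k\le n^{1-c}$}
Let $W(\beta)=\{\Sigma(\beta)+(\lambda/n)I\}^{-1}$. The resolvent identity and Lemma \ref{L1}(i) give $n\Omega_i-W\prec_1\sqrt\kappa$. Let $f_i=(g_i',\dot g_i')'$, with sample mean $\hat f=(\hat f_1',\hat f_2')'$.

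Insert Lemma \ref{L1}(iii) into \eqref{eq:RS} and replace $n\Omega_i$ by $W$. The resulting errors in $U_i$ are independent of $w_i$, so \eqref{eq:ind} applies. Restoring cluster $i$ to the sample means costs $O_\prec(\kappa)$. We obtain
\begin{align*}
R_i&=g_i'W\hat f_1+O_\prec(\sqrt\kappa\,\nu_0),\\
\dot R_i&=\dot g_i'W\hat f_1+g_i'(W\hat f_2+\dot W\hat f_1)+O_\prec(\sqrt\kappa\,\nu_1),\\
v'S_i&=g_i'(2W\hat f_2+\dot W\hat f_1)+O_\prec(\sqrt\kappa\,\nu_1).
\end{align*}
By \eqref{eq:Delta}, also $\Delta_i=2R_i+O_\prec(\sqrt\kappa\,\nu_0)$ and $\dot\Delta_i=2\dot R_i+O_\prec(\sqrt\kappa\,\nu_1)$.

Up to errors $O_\prec(\sqrt\kappa\,\tau/\sqrt n)$, therefore, $\psi_i=f_i'B_1\hat f$ and $D_i=f_i'B_2\hat f$. The matrices $B_1$ and $B_2$ are nonrandom and bounded, and they satisfy $\|B_j\E f_i\|\le C\tau/\sqrt n$. Hence $B_j\hat f\prec\tau/\sqrt n$. Another use of Lemma \ref{L1}(i) gives
\begin{equation}\label{eq:oracle}
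\Gamma=n\hat f'B\hat f+O_\prec(\sqrt\kappa\,\tau^2),\qquad B=B_1'\E(f_if_i')B_2 .
\end{equation}
Expand $n\hat f'B\hat f$ in the centred vectors $f_i-\E f_i$. The linear term has variance $O(\tau^2)$. The off-diagonal and diagonal parts of the quadratic term have variances $O(k)$ and $O(k^2/n)$. All three are $o(\tau^4)$, because $\tau^2\ge k\to\infty$. Since $\kappa\le n^{-c}$, this proves \eqref{eq:conc}.

\subsubsection{Concentration when $k\ge n^{19/20}$}
Let $m=n^{3/5}$, $t=n^{-1/10}$ and $\beta_1=\beta_0+tv$, and fix $\varepsilon>0$. Let $\mathcal T$ be the set of samples on which every $\prec$ bound used below holds with the factor $n^\varepsilon$, at both $\beta_0$ and $\beta_1$. This includes $\|\Omega_A\|\le n^{\varepsilon-1}$ for all $|A|\le m$. Then $P(\mathcal T)\ge1-n^{-10}$ for large $n$. I write $\lesssim$ for inequalities up to a factor $n^{C\varepsilon}$, where $C$ does not depend on $\varepsilon$.

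Call an $n$-vector of statistics \emph{stable} if two conditions hold. Its entries are $\lesssim1$ on $\mathcal T$. Its values at any two samples in $\mathcal T$ that differ in at most $m$ clusters are at Euclidean distance $\lesssim\sqrt m$. Sums and entrywise products of stable vectors are stable.

Take two such samples. Mark the second by an asterisk, and let $A$ be the set of clusters where they differ. For a vector with bounded entries, only the coordinates outside $A$ need to be compared.

\emph{Step 1: diagonal entries.} The matrix $\Omega-\Omega^*$ has rank at most $2m$ and norm $\lesssim1/n$. Hence
\begin{equation}\label{eq:frob}
\sum_{i,j\notin A}\{x_i'(\Omega-\Omega^*)y_j\}^2\lesssim m .
\end{equation}
So $(x_i'\Omega y_i)_i$ is stable. Because $d_i-d_i^*=d_id_i^*(K_{ii}-K_{ii}^*)$, the vectors $d$ and $(c_i)_i=(d_ig_i'\Omega y_i)_i$ are stable too.

\emph{Step 2: the vector $U=U_\emptyset(y)$.} By Lemma \ref{L1}(iii),
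\[
\Omega_A^{-1}U=\sum_{j\notin A}(y_j+c_jg_j)+\sum_{j\in A}\{y_j+(c_j-g_j'U)g_j\}.
\]
The matrix $\Omega_A$ is the same for both samples. The first sum differs between them by $\sum_{j\notin A}(c_j-c_j^*)g_j$, which has norm $\lesssim\sqrt{nm}$ by Step 1. In each sample the second sum also has norm $\lesssim\sqrt{nm}$, because its coefficients are bounded by Lemma \ref{L3} and $\|X\|\lesssim\sqrt n$. Thus $\|U-U^*\|\lesssim\sqrt{m/n}$, and $(x_i'U)_i$ is stable. It follows that $\tilde L(x,y)$ is stable, and by \eqref{eq:SM} so is $e$.

\emph{Step 3: the vector $\tilde\Delta$.} Let $N_{ij}=K_{ij}^21\{i\ne j\}$ and let $z$ be stable. Since $\|K\|\le1$, the rows of $K$ have norm at most one, and so $\|N\|\le1$. Split $z^*=z_A^*+z_{A^c}^*$ by support. Then
\[
Nz-N^*z^*=N(z-z^*)+(N-N^*)z_A^*+(N-N^*)z_{A^c}^* .
\]
The first two terms have norm $\lesssim\sqrt m$. For $i\notin A$, the Cauchy--Schwarz inequality shows that the $i$th entry of the third term is $\lesssim\{\sum_{j\notin A}(K_{ij}-K_{ij}^*)^2\}^{1/2}$. By \eqref{eq:frob}, $Nz$ is stable. Hence $\tilde\Delta$ is stable.

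\emph{Step 4: derivatives.} By Lemmas \ref{L1} and \ref{L2}, the second derivatives of $\Delta_i(\beta)$ and of $g_i(\beta_0)'U_i(g)(\beta)$ are $O_\prec(1)$. By Taylor's formula with integral remainder, their first derivatives at $\beta_0$ equal the difference quotients between $\beta_0$ and $\beta_1$, up to $O_\prec(t)$.

Now apply \eqref{eq:RS} and Lemmas \ref{L2} and \ref{L3}. Each of the vectors $\psi$ and $D$ is $1/t$ times a stable vector, plus a remainder of norm $O_\prec(t\sqrt n+1/t)=O_\prec(n^{2/5})$. Since also $\sqrt m/t=n^{2/5}$, we get $\|\psi-\psi^*\|+\|D-D^*\|\lesssim n^{2/5}$. Together with \eqref{eq:size} and $\tau^2\le Cn$, this gives
\begin{equation}\label{eq:Lip}
|\Gamma-\Gamma^*|\le n^{9/10+C\varepsilon}.
\end{equation}

\emph{Step 5: concentration of measure.} Under a product measure, two sets with probabilities $P_1$ and $P_2$ contain points that differ in at most
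\[
\{(n/2)\log(1/P_1)\}^{1/2}+\{(n/2)\log(1/P_2)\}^{1/2}
\]
coordinates (Marton, 1986; Boucheron, Lugosi and Massart, 2013). This number is below $m$ if $P_1,P_2\ge n^{-10}$ and $n$ is large.

Let $\gamma$ be a median of $\Gamma$. The set $\mathcal T\cap\{\Gamma\le\gamma\}$ has probability at least $1/3$. By \eqref{eq:Lip}, the set $\mathcal T\cap\{\Gamma>\gamma+n^{9/10+C\varepsilon}\}$ must then have probability below $n^{-10}$. The lower tail is treated in the same way. Since $\Gamma\prec n$, the Cauchy--Schwarz inequality shows that the exceptional event contributes $o(1)$ to $\E|\Gamma-\gamma|$. Hence $\E|\Gamma-\E\Gamma|=O(n^{9/10+C\varepsilon})$. For small $\varepsilon$ this is $o(k)$, which proves \eqref{eq:conc}.

\subsubsection{Lower bounds on the variances}
The variance of a statistic is at least the sum of the variances of its Hoeffding components of a given order. Any term of $Q$ with an index outside $\{1,2\}$ has mean zero given $(w_1,w_2)$. So $\E(Q\mid w_1,w_2)=2g_1'\bar\Omega g_2$, and
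\[
V^{AR}\ge2n(n-1)\tr\{(\bar\Omega\Sigma)^2\}\ge ck .
\]
Similarly, $\E(\dot Q\mid w_1)=2(n-1)g_1'\bar\Omega Jv$, which gives
\begin{equation}\label{eq:first}
\var\dot Q\ge cn\|Jv\|^2 .
\end{equation}

Next, $\E(\dot Q\mid w_1,w_2)=g_1'\phi(w_2)+g_2'\phi(w_1)$, where
\[
\phi(w_2)=2\bar\Omega\dot g_2+\E(\dot\Omega_{12})g_2+2(n-2)\E(\Omega_{13}\mid w_2)Jv .
\]
Let $\phi^\perp$ be the residual from the population regression of $\phi$ on $(1,g')$. The variables $g_1'\phi^\perp(w_2)$ and $g_2'\phi^\perp(w_1)$ belong to the second Hoeffding component. They are orthogonal to each other and to the rest of that component. Hence $\var\dot Q\ge cn^2\E\|\phi^\perp\|^2$.

The first term of $\phi$ has residual $2\bar\Omega u_2v$, and the second has residual zero. For the third, let $A=\{1,2,3\}$, so that $\Omega_A$ is independent of $w_2$. We have
\[
\|(\Omega_{13}-\Omega_A)Jv\|\le\|\Omega_Ag_2\|\,|g_2'\Omega_AJv| .
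\]
By Assumption \ref{A2} and \eqref{eq:ind}, the right side has $L^2$ norm at most $C\sqrt k\|Jv\|/n^2$. Therefore
\[
\E\|u_2v\|^2\le Cn^2\E\|\phi^\perp\|^2+Ck\|Jv\|^2\le C\var\dot Q ,
\]
where the last step uses $k\le Cn$ and \eqref{eq:first}. With Assumption \ref{A3}, this proves $V^S\succeq c(kI+nJ'J)$.

\subsubsection{Normality and power}
Suppose that $\sigma^2=\var T\ge c\tau^2$. Since $T-D_i$ does not involve cluster $i$, every bounded function $f$ with two bounded derivatives satisfies
\begin{align*}
\E Tf(T)&=\sum_i\E\psi_i\{f(T)-f(T-D_i)\}\\
&=\E\Gamma f'(T)+O\Big(\sup|f''|\sum_i\E|\psi_i|D_i^2\Big).
\end{align*}
Take $f(x)=\exp(\mathrm i\theta x/\sigma)$. By \eqref{eq:size} and \eqref{eq:conc}, the characteristic function $\varphi$ of $T/\sigma$ satisfies $\varphi'(\theta)=-\theta\varphi(\theta)+o(1)$, uniformly on compact sets. Hence $T/\sigma\todist N(0,1)$. Also $\Gamma/\sigma^2\toprob1$ by \eqref{eq:conc}.

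The lower bounds give $\sigma^2\ge c\tau^2$ when $a_1=0$, and under Assumption \ref{A3} when $a_0=0$. Under the correlation condition of Theorem \ref{T3} they give it for all $(a_0,a_1)$. The Cram\'er--Wold device and polarisation now prove Theorems \ref{T2} and \ref{T3} and all statements of Theorem \ref{T4} about $\beta_0$.

For power, note that the $i$th Doob martingale difference of $\partial^\alpha Q$ has $L^q$ norm at most twice that of $\partial^\alpha\Delta_i$. Burkholder's inequality and \eqref{eq:Delta} give, for every $\beta$,
\begin{equation}\label{eq:fluct}
Q-\E Q\prec_r\sqrt n\,\nu_r .
\end{equation}
At $\beta_n$ we also have $\hat V^{AR}\prec n\nu_0^2$, while \eqref{eq:mean} gives $\E Q\ge n^{c'}\sqrt n\,\nu_0$ for some $c'>0$ and all large $n$. The test therefore rejects with probability tending to one. \qed

\subsection{Proof of Theorem \ref{T5}}\label{app:T5}
Use the coordinate directions and put $s^2=k+\mu^2$. Assumption \ref{A4} gives $\nu_3\le Cs/\sqrt n$, $s/\mu^2=O(n^{-c})$ and $nJ'J\succeq c\mu^2I$. Hence $c\mu^2I\preceq H\preceq C\mu^2I$ and $V^S\succeq cs^2I$. By \eqref{eq:fluct}, $V^S\prec s^2$. This yields the stated bound on $\Psi$.

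For $q>p$, Sobolev's inequality states that $\sup_\B|f|^q\le C\int_\B(|f|^q+\|\nabla f\|^q)$. Apply it to \eqref{eq:fluct} with $r=3$, and to the bound $\hat V^S\prec_2s^2$ from Lemmas \ref{L1} and \ref{L2}. This gives
\begin{equation}\label{eq:unif}
\max_{\alpha\le2}\sup_\B|\partial^\alpha(Q-\E Q)|\prec s,\qquad \sup_\B\|\partial\hat V^S\|\prec s^2 .
\end{equation}
Since $Q(\hat\beta)\le Q(\beta_0)$, \eqref{eq:mean} implies $c\mu^2\|\hat\beta-\beta_0\|^2\le2\sup_\B|Q-\E Q|$. Thus $\hat\beta-\beta_0=O_p(n^{-c})$, and $\nabla Q(\hat\beta)=0$ with probability tending to one.

By \eqref{eq:mean} and Lemma \ref{L1}(i), the third derivatives of $\E Q$ are $O_\prec(\mu^2)$. Together with \eqref{eq:unif}, this shows that
\[
\nabla^2Q(\beta)=H+O_p(\mu^2n^{-c}),\qquad \hat V^S(\hat\beta)=\hat V^S(\beta_0)+O_p(s^2n^{-c}),
\]
where the first relation holds uniformly on the segment from $\beta_0$ to $\hat\beta$. Expanding the first-order condition gives
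\[
\hat\beta-\beta_0=-\{I+O_p(n^{-c})\}H^{-1}\nabla Q(\beta_0).
\]
The condition numbers of $V^S$ and $\Psi$ are $O(n^\varepsilon)$ for every $\varepsilon>0$, so these errors remain negligible after standardisation. Theorems \ref{T3} and \ref{T4} give the two limits.

Finally, under sub-Gaussian tails the usual net argument proves Lemma \ref{L1}(i) without the factor $n^\varepsilon$. The derivations of Lemma \ref{L1}(ii)--(iv), \eqref{eq:Delta} and \eqref{eq:fluct} use only that part and the inequalities of H\"older, Minkowski and Burkholder. They take no maxima over clusters. They therefore hold with $\varepsilon=0$, and $V^S\preceq Cs^2I$. \qed

\subsection{Proof of Theorem \ref{T6}}\label{app:T6}
(i) Since $\|n\bar\Omega-W\|\to0$ and $\lambda=o(n)$, we have $H=2\mathcal I+o(\mu^2)$. Take $(a_0,a_1)=(0,1)$ in \eqref{eq:oracle}. Replacing $W(\beta)$ by $\Sigma(\beta)^{-1}$ changes $B$ by $o(1)$, and so changes $\E(n\hat f'B\hat f)$ by $o(\tau^2)$.

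After this replacement, $\dot W=-W(\Xi+\Xi')W$ with $\Xi=\E\dot g_ig_i'$. Put
\[
\zeta=\hat f_2-\Xi W\hat f_1=Jv+n^{-1}\sum_iu_iv .
\]
The definitions of $B_1$ and $B_2$ give
\begin{align*}
\hat f'B\hat f&=2(2W\hat f_2+\dot W\hat f_1)'(\Xi'W\hat f_1+\hat f_2+\Sigma\dot W\hat f_1)\\
&=2\{2W\zeta+W(\Xi-\Xi')W\hat f_1\}'\zeta .
\end{align*}
The vector $\hat f_1$ has mean zero and is uncorrelated with $\zeta$. Hence
\[
v'V^Sv=4n\E\zeta'W\zeta+o(\tau^2)=4v'(\mathcal I+\Lambda)v+o(s^2).
\]
The eigenvalues of $\mathcal I$ are of order $\mu^2$, and those of $\mathcal I+\Lambda$ are of order $s^2$. The claim follows.

(ii) Assumptions \ref{A1}--\ref{A4} hold with $\mu^2=n$. Let $\pi=\Pi v$, so that $\dot g_i=-\pi$. Differentiating \eqref{eq:Q} gives
\[
\dot Q=-2\sum_ig_i'b_i+2\sum_{i,j,l\text{ distinct}}(g_i'\Omega_{ij}\pi)(g_l'\Omega_{ij}g_j),\qquad b_i=\sum_{j\ne i}\Omega_{ij}\pi .
\]
Changing the sign of any $g_i$ leaves the distribution of the data and every $\Omega_A$ unchanged. Terms with different sets of indices are therefore orthogonal. By \eqref{eq:ind} and Lemma \ref{L1}, the triple sum has variance $O_\prec(n^3n^{-2}\eta^2)=O_\prec(1)$.

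As in Lemma \ref{L1}(iii), now with $g_j'\Omega_{1j}\pi\prec1/n$, we have $b_1=(n-1)\Omega_1\pi+O_\prec(1/n)$. Thus
\[
\var\dot Q=4n^3\pi'\E(\Omega_1\Sigma\Omega_1)\pi+o(n).
\]
A Wishart matrix $\mathcal W$ with $N$ degrees of freedom and scale matrix $\Sigma$ satisfies (von Rosen, 1988)
\[
\E\mathcal W^{-1}=\frac{\Sigma^{-1}}{N-k-1},\qquad \E\mathcal W^{-1}\Sigma\mathcal W^{-1}=\frac{(N-1)\Sigma^{-1}}{(N-k)(N-k-1)(N-k-3)} .
\]
The term $\lambda I$ is negligible, because $\|(I+\mathcal W)^{-1}-\mathcal W^{-1}\|\le\|\mathcal W^{-1}\|^2$ and $\|n\mathcal W^{-1}\|$ has bounded moments. Hence $V^S=4\mathcal I/(1-\kappa_0)^3+o(n)$ and $H=2\mathcal I/(1-\kappa_0)+o(n)$, which gives the result. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Altonji, J. G. and L. M. Segal (1996). Small-sample bias in GMM estimation of covariance structures. \emph{Journal of Business \& Economic Statistics} 14.

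Bai, Z. and H. Saranadasa (1996). Effect of high dimension: by an example of a two sample problem. \emph{Statistica Sinica} 6.

Boot, T. and J. W. Ligtenberg (2023). Identification- and many moment-robust inference via invariant moment conditions. arXiv:2303.07822.

Boucheron, S., G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.

Chatterjee, S. (2008). A new method of normal approximation. \emph{Annals of Probability} 36.

Chen, R. Y., A. Gittens and J. A. Tropp (2012). The masked sample covariance estimator: an analysis using matrix concentration inequalities. \emph{Information and Inference} 1.

Crudu, F., G. Mellace and Z. S\'andor (2021). Inference in instrumental variable models with heteroskedasticity and many instruments. \emph{Econometric Theory} 37.

Davidson, K. R. and S. J. Szarek (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Volume 1.

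Donald, S. G. and W. K. Newey (2000). A jackknife interpretation of the continuous updating estimator. \emph{Economics Letters} 67.

Erd\H{o}s, L., A. Knowles and H.-T. Yau (2013). Averaging fluctuations in resolvents of random band matrices. \emph{Annales Henri Poincar\'e} 14.

Han, C. and P. C. B. Phillips (2006). GMM with many moment conditions. \emph{Econometrica} 74.

Hansen, L. P., J. Heaton and A. Yaron (1996). Finite-sample properties of some alternative GMM estimators. \emph{Journal of Business \& Economic Statistics} 14.

Huo, Z., J. Wu and X. Guo (2026). High-dimensional instrumental variable tests with clustered data. arXiv:2612.04992.

K\'ezdi, G., J. Hahn and G. Solon (2002). Jackknife minimum distance estimation. \emph{Economics Letters} 76.

Kleibergen, F. (2005). Testing parameters in GMM without assuming that they are identified. \emph{Econometrica} 73.

Koles\'ar, M., P. Min, W. Wang and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.

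Ligtenberg, J. W. (2023). Inference in clustered IV models with many and weak instruments. arXiv:2306.08559.

Marton, K. (1986). A simple proof of the blowing-up lemma. \emph{IEEE Transactions on Information Theory} 32.

Matsushita, Y. and T. Otsu (2024). A jackknife Lagrange multiplier test with many weak instruments. \emph{Econometric Theory} 40.

Mikusheva, A., M. S{\o}lvsten and B. Jing (2025). Estimation and exclusion restrictions in clustered linear models. arXiv:2508.12860.

Mikusheva, A. and L. Sun (2022). Inference with many weak instruments. \emph{Review of Economic Studies} 89.

Newey, W. K. and R. J. Smith (2004). Higher order properties of GMM and generalized empirical likelihood estimators. \emph{Econometrica} 72.

Newey, W. K. and F. Windmeijer (2009). Generalized method of moments with many weak moment conditions. \emph{Econometrica} 77.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probability Theory and Related Fields} 166.

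Pan, G. M. and W. Zhou (2011). Central limit theorem for Hotelling's $T^2$ statistic under large dimension. \emph{Annals of Applied Probability} 21.

Park, J. and D. N. Ayyala (2013). A test for the mean vector in large dimension and small samples. \emph{Journal of Statistical Planning and Inference} 143.

Rao, C. R. (1967). Least squares theory using an estimated dispersion matrix and its application to measurement of signals. \emph{Proceedings of the Fifth Berkeley Symposium} 1.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proceedings of the Sixth Berkeley Symposium} 2.

Stock, J. H. and J. H. Wright (2000). GMM with weak identification. \emph{Econometrica} 68.

von Rosen, D. (1988). Moments for the inverted Wishart distribution. \emph{Scandinavian Journal of Statistics} 15.

Wu, J., H. Shi and X. Guo (2026). Inference for the cluster jackknife instrumental variables estimator with many instruments. arXiv:2612.05009.
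\par\endgroup

\end{document}
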